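\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremnn}{Theorem}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem*{examplenn}{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\noi}{\noindent}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
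\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Zeroes}{Zeroes}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Optimal Cayley--Bacharach Theorems with Excess Vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The points of a transverse intersection of two plane curves of degrees $d_1$ and $d_2$ have the \emph{Cayley--Bacharach property} with respect to forms of degree $d_1+d_2-3$: no such form is non-zero at exactly one of them. (See \cite{EGH} for the history.) Griffiths and Harris \cite{GH} recognized this as a statement about vector bundles. Let $E$ be a bundle of rank $n$ with determinant $L$ on a smooth complex projective variety $X$ of dimension $n$. Their theorem says that if the zero scheme of $s\in H^0(X,E)$ is a reduced finite set, then this set has the Cayley--Bacharach property with respect to $H^0(K_X+L)$.

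We are concerned with the case in which $s$ has other zeroes as well. Assume that, as schemes,
\[ \Zeroes(s)\ =\ W\sqcup Z, \tag{$*$} \]
where $Z$ is a non-empty reduced finite set and $W$ is a subscheme of dimension $w$, with ideal sheaf $\frb=I_W$. Let us call $\fra\subseteq\OO_X$ a \emph{Cayley--Bacharach ideal} for $s$ if $Z$ has the Cayley--Bacharach property with respect to $H^0\big(\OO_X(K_X+L)\otimes\fra\big)$. Li \cite{Li} showed that $I_W$ is such an ideal when $W$ is smooth and $N_{W/X}\subseteq E|W$ is a direct summand. Ein and Lazarsfeld observed that the splitting cannot be dropped, and they proved the following.

\begin{theoremnn}[\cite{EL}, Theorems A and B]
The multiplier ideal $\JJ(\frb^n)$ is a Cayley--Bacharach ideal for $s$. In particular, so is $I_W^{w+1}$ when $W$ is smooth.
\end{theoremnn}

For singular $W$ the multiplier ideal can be much deeper than $I_W^{w+1}$.

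\begin{examplenn}
Let $W\subseteq\PP^3$ be the union of $d^2$ lines cut out by two general cones of degree $d$ with a common vertex $p$. Sections of $\JJ(\frb^3)$ vanish to order at least $3d-2$ at $p$, whereas $I_W^2$ is generated by forms of order $2d$. It will turn out that $I_W^2$ is exactly the right ideal here. \qed
\end{examplenn}

The purpose of this paper is to find the best ideal in general, and to decide to what extent the exponent $w+1$ survives when $W$ is singular. We begin with the second question. Recall that $\frb$ satisfies the condition $G_\infty$ if for every $k\geq1$ the points of $W$ at which $\frb$ needs at least $k$ generators form a set of codimension $\ge k$ in $X$. In the situation $(*)$ the ideal $\frb$ is locally generated by $n$ elements. So $G_\infty$ holds as soon as $W$ is a local complete intersection away from finitely many points. This includes all reduced curves and all varieties with isolated singularities.

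\begin{theoremalpha}\label{ThmA}
Let $s$ be a section satisfying $(*)$.
\begin{enumerate}
\item[(i)] With no hypothesis on $W$, the set $Z$ has the Cayley--Bacharach property with respect to the subspace of $H^0(K_X+L)$ spanned by the products $t_0t_1\cdots t_w$, where the $t_j$ are sections of line bundles that vanish on $W$.
\item[(ii)] If $I_W$ satisfies $G_\infty$, then $I_W^{w+1}$ is a Cayley--Bacharach ideal for $s$.
\item[(iii)] Without $G_\infty$, the conclusion of \textup{(ii)} can fail for an integral Cohen--Macaulay surface in a fourfold. Moreover, for all $n\ge3$ and $1\le w\le n-1$ there are examples in which not even $I_W^{n-1}$ is a Cayley--Bacharach ideal.
\end{enumerate}
\end{theoremalpha}

\noi On $\PP^n$, statement (i) concerns the $(w+1)$-st power of the homogeneous ideal of $W$. Since $I_W^n\subseteq\JJ(\frb^n)$, statement (iii) shows that the least exponent valid for all schemes of a given positive dimension is $n$.

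The optimal ideal is defined like the multiplier ideal, except that one neither resolves nor normalizes. Let $\pi:Y\to X$ be the blow-up of a non-zero ideal $\frb$, write $\frb\cdot\OO_Y=\OO_Y(-B)$, and let $\omega_Y$ be the dualizing sheaf of $Y$. For $m\geq0$ define $\KK_m(\frb)\subseteq\OO_X$ by
\[ \pi_*\big(\omega_Y(-mB)\big)\ =\ \omega_X\otimes\KK_m(\frb). \]
Then $\JJ(\frb^m)\subseteq\KK_m(\frb)$. We say that a section $s$ of a rank $n$ bundle is \emph{adapted} to $\frb$ if its zero scheme has ideal $\frb'\cdot I_Z$, where $\frb'\subseteq\frb$ has the same integral closure as $\frb$, and $Z$ is a non-empty reduced finite set disjoint from $\Zeroes(\frb)$. Multiplier ideals depend only on integral closures, so the theorem of Ein and Lazarsfeld applies to all adapted sections.

\begin{theoremalpha}\label{ThmB}
Let $\frb\subseteq\OO_X$ be any non-zero ideal.
\begin{enumerate}
\item[(i)] $\KK_n(\frb)$ is a Cayley--Bacharach ideal for every section adapted to $\frb$.
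\item[(ii)] Let $\fra$ be an ideal that contains $\frb^n$ outside a set of codimension $\geq 2$, and suppose that $\fra\not\subseteq\KK_n(\frb)$. Then there are a bundle $E$ and a section $s$ adapted to $\frb$ for which $Z$ imposes independent conditions on $H^0\big(\OO_X(K_X+L)\otimes\fra\big)$. If $\frb$ satisfies $G_\infty$, one can take the ideal of $\Zeroes(s)$ to be exactly $\frb\cdot I_Z$.
\end{enumerate}
\end{theoremalpha}

\noi Thus $\KK_n(\frb)$ is the largest ideal to which $\JJ(\frb^n)$ can be enlarged in the theorem of Ein and Lazarsfeld. For a local complete intersection of pure dimension $w$ it equals $I_W^{w+1}$. When $G_\infty$ fails, optimality is asserted only for the class of adapted sections; in that case there may be no section at all with $\frb'=\frb$. Some condition on $\fra$ in codimension one is unavoidable: if $W=\{p,q\}\subseteq\PP^1$, then $\OO(-2p)$ serves as well as $\OO(-p-q)$.

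Part (i) of Theorem \ref{ThmB} is the argument of \cite{EL}, carried out on the singular variety $Y$. The main point is (ii), which comes from a converse to the residue theorem on $Y$. This converse is also what proves Theorem \ref{ThmA}(ii). A nilpotence argument for Koszul homology handles \emph{global} products of $w+1$ sections. For very positive $E$ such products generate $I_W^{w+1}$, so the converse forces the \emph{local} inclusion $I_W^{w+1}\subseteq\KK_n(I_W)$. That inclusion then applies to every $E$.

The ideals $\KK_m(\frb)$ are known in commutative algebra. They were studied by Hyry and Smith \cite{HS}, and for finite $W$ the ideal $\KK_n(\frb)$ is the core of $\frb$, by work of Hyry--Smith, Huneke--Trung \cite{HT} and Polini--Ulrich \cite{PU}. In that special case Theorem \ref{ThmB} is essentially a restatement of their formula. The exponent $w+1$ appears in the canonical modules of residual intersections \cite{HU,EU,CNT,BW}, where it is obtained under depth hypotheses that hold, for instance, for local complete intersections. Theorem \ref{ThmA} needs no such hypotheses. Cayley--Bacharach statements allowing excess at infinity were found analytically by Vidras and Yger \cite{VY}.

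We also prove two variants. The first places the theorems of Li and of Ein--Lazarsfeld at the two ends of a single range.

\begin{theoremalpha}\label{ThmC}
In the situation $(*)$, suppose that $E^*|W$ has a sub-bundle of rank $r$ which $s$ maps onto $\frb/\frb^2$. Then $\KK_r(\frb)$ is a Cayley--Bacharach ideal for $s$.
\end{theoremalpha}

\noi One can always take $r=n$. For a local complete intersection of codimension $c$ the ideal in question is $I_W^{r-c+1}$, and for smooth $W$ and $r=c$ one recovers Li's theorem.

The second variant concerns degeneracy loci. Ein and Lazarsfeld prove an inequality of Tan--Viehweg type \cite{TV} for finite determinantal loci, refining work of Sun \cite{Sun}. At the end of \cite[\S2]{EL} they ask whether it extends to maps with excess degeneracy. It does.

\begin{theoremalpha}\label{ThmD}
Let $E$ and $V$ be bundles on $X$ of ranks $n+e$ and $e+1$, and put $L=\det E+\det V$. Let $u:E^*\to V$ be a map whose maximal minors generate $\frb\cdot I_Z$, where $Z=Z_1\sqcup Z_2$ is a non-empty reduced finite set disjoint from $\Zeroes(\frb)$. Then $Q=\coker(u)|Z$ is a line bundle on $Z$. Given a line bundle $A$ on $X$, set $\mathcal F=\OO_X(K_X+L-A)\otimes\KK_n(\frb)$ and
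\begin{align*}
c_1\ &=\ \dim\coker\Big(H^0(X,S^{n-1}V\otimes A)\lra H^0(Z_1,Q^{n-1}\otimes A)\Big),\\
c_2\ &=\ h^0(X,I_{Z_2}\cdot\mathcal F)-h^0(X,I_Z\cdot\mathcal F).
\end{align*}
Then $c_2\le c_1$.
\end{theoremalpha}

\noi For $V=\OO_X$ this is \cite[Theorem C]{EL} with the larger ideal $\KK_n(\frb)$ in place of $\JJ(\frb^n)$.

Section 1 recalls the residue theorem on a singular variety and its converse. Theorem \ref{ThmB} is proved in \S2, Theorem \ref{ThmA} in \S3, and Theorems \ref{ThmC} and \ref{ThmD} in \S4. The Appendix contains the proof of a lemma on residues. The ground field is $\CC$, and $n\geq1$.

\section{A Review of Residues on Singular Varieties}

Let $Y$ be an integral projective variety of dimension $n$, not necessarily normal or Cohen--Macaulay. We realize the dualizing sheaf $\omega_Y$ as the sheaf of \emph{regular differential forms} of Kunz \cite{Ku}, which is a coherent subsheaf of the rational $n$-forms on $Y$. We will use the following facts, for which see \cite{Ku,Lip}.
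\begin{enumerate}
\item[(R1)] Let $Y_0\subseteq Y$ be a non-empty affine open set and $f:Y_0\to\Aff^n$ a finite map. A rational $n$-form $\eta$ lies in $H^0(Y_0,\omega_Y)$ if and only if $\Tr_f(g\eta)$ is a regular form on $\Aff^n$ for all $g\in\OO(Y_0)$.
\item[(R2)] On the smooth locus, $\omega_Y=\Omega^n_Y$. If $\nu:Y'\to Y$ is a resolution, then $\nu_*\omega_{Y'}\subseteq\omega_Y$.
\item[(R3)] There is a linear map $H^n(Y,\omega_Y)\to\CC$ whose composition with $H^n_z(\omega_Y)\to H^n(Y,\omega_Y)$ is the Grothendieck residue, for every smooth point $z\in Y$.
\end{enumerate}

Let $\sigma$ be a section of a rank $n$ bundle $F$ on $Y$, and let $Z$ be a finite set of smooth points of $Y$ at which $\sigma$ vanishes simply. We allow $\sigma$ to have other zeroes. For $z\in Z$ the Jacobian $J_\sigma(z)=\det d\sigma(z)$ is a non-zero vector in the fibre of $\omega_Y\otimes\det F$ at $z$. For a section $h$ of this sheaf near $Z$, put
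\[ \Res_Z(h)\ =\ \sum_{z\in Z}\frac{h(z)}{J_\sigma(z)}. \]
If $\Res_Z$ vanishes on a space of sections, then $Z$ has the Cayley--Bacharach property with respect to that space.

Denote by $\Kos(\sigma)$ the Koszul complex $\Lambda^nF^*\to\dots\to F^*\to\OO_Y$, placed in degrees $-n,\dots,0$. Through the inclusion $\OO_Y\to\Kos(\sigma)$, a global section $h$ of a sheaf $\mathcal N$ determines a hypercohomology class $[h]\in\bH^0\big(Y,\Kos(\sigma)\otimes\mathcal N\big)$. The argument of Griffiths and Harris gives:

\begin{lemma}\label{Residue}
Let $h\in H^0(Y,\omega_Y\otimes\det F)$. If $[h]$ restricts to zero on $Y-Z$, then $\Res_Z(h)=0$. In particular $\Res_Z(h)=0$ for every $h$ if $\sigma$ has no zeroes outside $Z$.
\end{lemma}

\noi The proof is in the Appendix. We next show that this relation characterizes $\omega_Y$. The statement is a form of the converse of Abel's theorem, and the differential equation in the proof is familiar from that subject: see Henkin--Passare \cite{HP}.

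\begin{proposition}\label{Abel}
Let $H$ be a line bundle on $Y$, and let $\VV\subseteq H^0(Y,H)$ be a subspace defining an embedding. Let $U\subseteq Y$ be a non-empty smooth open set, and let $h\in H^0(U,\omega_Y\otimes H^n)$. Suppose that $\Res_{\Zeroes(\sigma)}(h)=0$ for general $\sigma\in\VV^{\oplus n}$. Then $h\in H^0(Y,\omega_Y\otimes H^n)$.
\end{proposition}

\begin{proof}
Let $\Omega\subseteq\VV^{\oplus n}$ be a dense Zariski open set of sections whose zero schemes are reduced, finite and contained in $U$, and for which the residue of $h$ vanishes. Fix $\sigma=(\sigma_1,\dots,\sigma_n)\in\Omega$, and let $\sigma_0\in\VV$ be non-zero at every point of $\Zeroes(\sigma)$. As $\sigma_0$ varies, the affine sets $Y_0=\{\sigma_0\ne0\}$ cover $Y$. So it suffices to prove that $\eta=h/\sigma_0^n$ lies in $H^0(Y_0,\omega_Y)$. The map
\[ f=(\sigma_1/\sigma_0,\dots,\sigma_n/\sigma_0):Y_0\lra\Aff^n \]
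is finite, because $H$ is ample and $\sigma_0,\dots,\sigma_n$ have no common zero. The functions $u=\tau/\sigma_0$ with $\tau\in\VV$ generate the algebra $\OO(Y_0)$, so by polarization their powers span it. In view of (R1), we need only show that each $\Tr_f(u^k\eta)$ is regular.

Fix $u=\tau/\sigma_0$ and a standard basis vector $e_i\in\CC^n$, and put $f_\eps=f-\eps u e_i$. For $(\eps,y)$ near the origin of $\CC\times\CC^n$, the section $\sigma-\eps\tau e_i-\sigma_0y$ lies in $\Omega$. Its zero locus is $f_\eps^{-1}(y)$, and consists of one point near each zero of $\sigma$. Define holomorphic functions
\[ T_k(\eps,y)\ =\sum_{f_\eps(x)=y}\ \frac{u^k\,\eta}{df_{\eps,1}\wedge\dots\wedge df_{\eps,n}}(x). \]
The hypothesis says that $T_0=0$. We claim that
\begin{equation}\label{Shock}
\partial_\eps T_k\ =\ \partial_{y_i}T_{k+1}.
\end{equation}
This can be checked one summand at a time. Near a zero of $\sigma$ use $x=f$ as coordinates, and write $\eta=a(x)\,dx$. The solution of $f_\eps(x)=y$ has $x_j=y_j$ for $j\neq i$ and $x_i=\xi(\eps,y)$, where $\xi-\eps u=y_i$. Hence
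\[ \partial_{y_i}\xi=(1-\eps\,\partial_{x_i}u)^{-1},\qquad \partial_\eps\xi=u\,\partial_{y_i}\xi. \]
The corresponding summand of $T_k$ is therefore $u^ka\,\partial_{y_i}\xi=\partial_{y_i}\big(P(x(\eps,y))\big)$, where $P$ is a primitive of $u^ka$ with respect to $x_i$. Its derivative with respect to $\eps$ is
\[ \partial_{y_i}\big(u^ka\,\partial_\eps\xi\big)\ =\ \partial_{y_i}\big(u^{k+1}a\,\partial_{y_i}\xi\big), \]
which proves \eqref{Shock}.

It follows that $\partial_{y_i}^kT_k=\partial_\eps^kT_0=0$. Now $T_k(0,y)\,dy=\Tr_f(u^k\eta)$ does not depend on $i$. So the rational function $T_k(0,y)$ is killed by $\partial_{y_i}^k$ for every $i$, and hence it is a polynomial.
\end{proof}

\section{The Optimal Ideal}

In this section we prove Theorem \ref{ThmB}. Fix a non-zero ideal $\frb\subseteq\OO_X$ with zero scheme $W$, and let $\pi:Y\to X$ and $B$ be as in the Introduction.

Since $\pi$ is an isomorphism over the complement of a set of codimension $\geq2$, local sections of $\pi_*\omega_Y$ are regular forms on $X$. Thus $\KK_m(\frb)$ is indeed an ideal, and it is trivial off $W$. A log resolution of $\frb$ factors through $Y$, so (R2) gives
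\[ \frb^m\ \subseteq\ \JJ(\frb^m)\ \subseteq\ \KK_m(\frb). \]

\begin{example}\label{LCI} \textbf{(Local complete intersections).}
Suppose that on some open set $\frb$ is generated by a regular sequence $f_1,\dots,f_c$. We claim that there
\[ \KK_m(\frb)\ =\ \frb^{m-c+1}\qquad\text{for } m\geq c-1. \]
A typical chart of $Y$ is the complete intersection $\{f_i=u_if_1 : 2\le i\le c\}$ in $X\times\Aff^{c-1}$. By adjunction, $\omega_Y$ is generated on it by the Poincar\'e residue of $dx\wedge du/\prod(f_i-u_if_1)$, which is $\pm dx/f_1^{c-1}$. So $\omega_Y=\pi^*\omega_X\big((c-1)B\big)$. Moreover $\pi_*\OO_Y(-kB)=\bigcup_j(\frb^{k+j}:\frb^j)=\frb^k$, because the associated graded ring of $\frb$ is a polynomial ring over $\OO_W$. The claim follows. By comparison, Skoda's theorem \cite[\S9.6]{PAG} gives $\JJ(\frb^m)=\frb^{m-c+1}\cdot\JJ(\frb^{c-1})$. \qed
\end{example}

\begin{proof}[Proof of Theorem \ref{ThmB}(i)]
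Let $s\in H^0(E)$ be adapted to $\frb$. Then $\frb'\cdot\OO_Y=\OO_Y(-B)$. So $s$ induces a section $\sigma$ of $F=\pi^*E(-B)$ whose zero scheme is $Z$, viewed as a subset of $Y-B=X-W$. Since $\det F=\pi^*L(-nB)$, we have
\[ H^0(Y,\omega_Y\otimes\det F)\ =\ H^0\big(X,\OO_X(K_X+L)\otimes\KK_n(\frb)\big). \]
By Lemma \ref{Residue}, $\Res_Z$ vanishes on this space.
\end{proof}

For the converse we use direct sums of line bundles.

\begin{lemma}\label{General}
Let $A$ be a line bundle such that $\frb\otimes A\otimes A_0^{-1}$ is globally generated for some very ample $A_0$. Put $\VV=H^0(X,A\otimes\frb)$, and consider sections $s\in\VV^{\oplus n}$ of $E=A^{\oplus n}$.
\begin{enumerate}
\item[(i)] A general $s$ is adapted to $\frb$, and its set $Z$ avoids any given proper closed subset of $X$.
\item[(ii)] If $\frb$ satisfies $G_\infty$, then a general $s$ has zero scheme $W\sqcup Z$.
\item[(iii)] If $h\in H^0(K_X+nA)$ satisfies $\Res_Z(h)=0$ for general $s$, then $h$ is a section of $\OO_X(K_X+nA)\otimes\KK_n(\frb)$.
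\end{enumerate}
\end{lemma}

\begin{proof}
The variety $Y$ embeds in $X\times\PP H^0(\frb\otimes A\otimes A_0^{-1})$. Using the Segre embedding, we see that $\VV$, as a space of sections of $H=\pi^*A(-B)$, defines an embedding of $Y$. So (i) follows from Bertini's theorem, and (iii) from Proposition \ref{Abel} with $U=Y-B$.

For (ii), let $W_k\subseteq W$ be the locally closed set where $\frb$ needs exactly $k$ generators. By assumption $\dim W_k\le n-k$, and $W_k$ is empty for $k>n$. For $x\in W_k$, the space $\VV$ maps onto the $k$-dimensional fibre of $A\otimes\frb$ at $x$. The $n$-tuples that fail to span this fibre form a set of codimension $n-k+1>\dim W_k$. Hence a general $s$ generates $\frb$ at every point of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}(ii)]
The plan is to show first that $\Res_Z$ is the only linear relation that sections of $\OO_X(K_X+L)\otimes\fra$ could satisfy on $Z$, and then that they do not satisfy it.

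Write $\frb=\OO_X(-D)\cdot\frb_0$, where $D$ is an effective divisor and $\frb_0$ vanishes in codimension $\geq2$. By hypothesis, $\fra_0=(\fra:\frb^n)$ also vanishes in codimension $\ge2$. Now $Y$ is the blow-up of $\frb_0$, and $\fra_0\cdot\OO_Y$ is the sheaf associated to the graded module $\bigoplus_k\fra_0\frb_0^k$. So by Serre's theorems we can fix $k\gg0$ such that $\frc=\fra_0\frb_0^k$ satisfies
\begin{equation}\label{Push}
\pi_*(\frc\frb^j\cdot\OO_Y)=\frc\frb^j,\qquad R^i\pi_*(\frc\frb^j\cdot\OO_Y)=0\qquad(i>0,\ j\geq0).
\end{equation}
Note that $\frc\frb^n\subseteq\fra\cap\KK_n(\frb)$. Since $\frc$ vanishes in codimension $\geq2$, we also have $H^n(X,\omega_X\otimes\frc)=H^n(X,\omega_X)=\CC$.

Choose $A$ as in Lemma \ref{General}, so positive that $\OO_X(K_X+nA)\otimes\fra$ is globally generated and
\begin{equation}\label{Van}
H^i\big(X,\OO_X(K_X+jA)\otimes\frc\frb^j\big)=0\qquad(i>0,\ 1\le j\le n).
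\end{equation}
As $\fra\not\subseteq\KK_n(\frb)$, some section $h$ of $\OO_X(K_X+nA)\otimes\fra$ does not vanish along $\KK_n(\frb)$. By Lemma \ref{General} there is an $s\in\VV^{\oplus n}$, adapted to $\frb$, such that $Z$ avoids $\Zeroes(\frc)$ and $\Res_Z(h)\neq0$. If $G_\infty$ holds, we may also require that $\Zeroes(s)=W\sqcup Z$.

Let $\sigma$ be the induced section of $H^{\oplus n}$ on $Y$. Tensor $\Kos(\sigma)$ with $(\frc\cdot\OO_Y)\otimes\pi^*\omega_X\otimes H^n$. The result is a resolution of $\OO_Z(K_X+nA)$, because $\Kos(\sigma)$ is locally split exact off $Z$ and $\frc$ is trivial near $Z$. Its term in degree $j-n$ is a direct sum of copies of $(\frc\frb^j\cdot\OO_Y)\otimes\pi^*\OO_X(K_X+jA)$. Chasing through this resolution with \eqref{Push} and \eqref{Van}, we find that the cokernel of
\[ H^0\big(X,\OO_X(K_X+nA)\otimes\frc\frb^n\big)\lra H^0\big(\OO_Z(K_X+nA)\big) \]
embeds in $H^n(X,\omega_X\otimes\frc)=\CC$. The image lies in the hyperplane $\ker(\Res_Z)$ by the proof of (i), so it equals that hyperplane. Together with $h|Z$ it spans $H^0\big(\OO_Z(K_X+nA)\big)$. All the sections used vanish along $\fra$, and the theorem follows.
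\end{proof}

\begin{remark} \textbf{(An effective version).}
If one only wishes to enlarge the linear series of Theorem \ref{ThmB}(i), then any $A$ as in Lemma \ref{General} will do. Indeed $H$ pulls back to a nef and big bundle on a log resolution of $\frb$. The Koszul complex and Kawamata--Viehweg vanishing then show that the sections of $\OO_X(K_X+nA)\otimes\JJ(\frb^n)$ already fill out $\ker(\Res_Z)$. For example, suppose that $W\subseteq\PP^n$ is cut out by forms of degree $<d$. Fix a space of forms of degree $nd-n-1$ that properly contains $H^0\big(\KK_n(I_W)(nd-n-1)\big)$. Then the points residual to $W$ in the intersection of $n$ general hypersurfaces of degree $d$ through $W$ impose independent conditions on that space. \qed
\end{remark}

\section{Powers of the Excess Ideal}

We turn to Theorem \ref{ThmA}, starting with the positive statements.

\begin{proof}[Proof of Theorem \ref{ThmA}(i)]
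Let $t_j\in H^0(N_j\otimes I_W)$ for $0\le j\le w$, where the $N_j$ are line bundles with product $\OO_X(K_X+L)$. We show that
\begin{equation}\label{Product}
\Res_Z(t_0\cdots t_w)\ =\ 0.
\end{equation}
Let $C$ be the restriction of $\Kos(s)$ to $U=X-Z$. Its cohomology sheaves $\mathcal H^{-j}$ are annihilated by $I_W$. They vanish for $j>w$, because $I_W$ has depth at least $n-w$ at every point of $W$.

We claim that for $0\le j\le w+1$ the class $[t_0\cdots t_{j-1}]$ on $U$ lifts to
\[ \bH^0\big(U,\ \tau_{\le-j}C\otimes N_0\otimes\dots\otimes N_{j-1}\big), \]
where $\tau$ is the canonical truncation. For $j=0$ there is nothing to prove. Suppose that $\xi$ is such a lift for some $j\le w$, and consider the exact triangle
\[ \tau_{\le-j-1}C\lra\tau_{\le-j}C\lra\mathcal H^{-j}[j]\overset{+1}{\lra}. \]
Since $t_j$ annihilates $\mathcal H^{-j}$, the class $t_j\xi$ maps to zero in $H^j(U,\mathcal H^{-j}\otimes N_0\otimes\dots\otimes N_j)$. So it lifts one step further, which proves the claim. But $\tau_{\le-w-1}C$ is exact. Hence $[t_0\cdots t_w]$ vanishes on $U$, and Lemma \ref{Residue}, applied on $X$, gives \eqref{Product}.
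\end{proof}

Theorem \ref{ThmA}(ii) follows from Theorem \ref{ThmB}(i) and the next statement, in which no vector bundle appears.

\begin{theorem}\label{Inclusion}
Let $W\subsetneq X$ be a subscheme of dimension $w$ whose ideal $\frb$ satisfies $G_\infty$. Then
\[ \frb^{w+1}\ \subseteq\ \KK_n(\frb)\qquad\text{and}\qquad\frb^w\ \not\subseteq\ \KK_n(\frb). \]
\end{theorem}

\begin{proof}
Fix a line bundle $N$ such that $N\otimes\frb$ is globally generated. Choose $A$ as in Lemma \ref{General}, so positive that $K_X+nA-(w+1)N$ is globally generated. Then $\OO_X(K_X+nA)\otimes\frb^{w+1}$ is generated by global sections of the form $h=t_0\cdots t_w$, with each $t_j$ vanishing on $W$. By Lemma \ref{General}(ii), a general $s\in\VV^{\oplus n}$ satisfies $(*)$. So $\Res_Z(h)=0$ by \eqref{Product}, and Lemma \ref{General}(iii) shows that $h$ vanishes along $\KK_n(\frb)$. This proves the inclusion.

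At a general point of a $w$-dimensional component of $W$, the condition $G_\infty$ makes $W$ a local complete intersection. There $\KK_n(\frb)=\frb^{w+1}$ by Example \ref{LCI}, which gives the second assertion.
\end{proof}

\noi By Theorem \ref{ThmB}(ii), the second assertion shows that the exponent $w+1$ is the best possible for each individual $W$ satisfying $G_\infty$.

The next two examples prove Theorem \ref{ThmA}(iii).

\begin{example} \textbf{(An integral Cohen--Macaulay surface).}
Let $X=\PP^1\times\PP^3$, with coordinates $t_0,t_1$ and $x_0,\dots,x_3$, and let $C=\PP^1\times\{o\}$, where $o=[1:0:0:0]$. Take a general $4\times3$ matrix $\Phi$ of bilinear forms in $(t_0,t_1)$ and $(x_1,x_2,x_3)$. Let $W\subseteq X$ be defined by its maximal minors $\Delta_1,\dots,\Delta_4$, and put $\frb=I_W$.

On $S=\PP^1\times\PP^2$ the matrix drops rank along a smooth curve $\Gamma$. The resolution
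\[ 0\lra\OO_S(-4,-4)^{\oplus3}\lra\OO_S(-3,-3)^{\oplus4}\lra I_\Gamma\lra0 \]
gives $h^0(\OO_\Gamma)=1$, so $\Gamma$ is irreducible. Now $W-C$ is an $\Aff^1$-bundle over $\Gamma$. Hence $W$ has the expected codimension two, so it is Cohen--Macaulay, and therefore it is integral.

Let $A=\OO_X(3,4)$ and $E=A^{\oplus4}$. Put $s=M\Delta$, where $M$ is a general $4\times4$ matrix of linear forms in $x_0,\dots,x_3$. The components of $s$ are general members of a space of sections generating $A\otimes\frb$. They generate $\frb$ along $C$ because $M(o)$ is invertible. They do so along the smooth surface $W-C$ by the count in Lemma \ref{General}(ii). By Bertini's theorem $\Zeroes(s)=W\sqcup Z$, with $Z$ reduced and finite. We will show that $Z$ is non-empty and imposes independent conditions on $H^0\big(\OO_X(K_X+L)\otimes\frb^3\big)$.

The blow-up $\Sigma=\Bl_\Gamma S$ is the complete intersection in $\PP^1\times\PP^2\times\PP^3$ of the three divisors of type $(1,1,1)$ given by the columns of $\Phi$. Put $X'=\Bl_CX\times_S\Sigma$, with projection $\mu:X'\to X$. This is a $\PP^1$-bundle over $\Sigma$, and we identify $\Sigma$ with the section lying over $C$. Let $D\subseteq X'$ be the pull-back of the exceptional divisor of $\Sigma\to S$. Then $\frb\cdot\OO_{X'}=\OO_{X'}(-B')$, where
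\[ B'=3\Sigma+D,\qquad K_{X'/X}=2\Sigma+D. \]
Setting $H=\mu^*A-B'$, we get
\begin{equation}\label{Adjoint}
\mu^*(K_X+L)-3B'\ =\ K_{X'}+\Sigma+4H.
\end{equation}
Write $H=H_0+P$, where $H_0=\mu^*\OO(3,3)-B'$ and $P=\mu^*\OO(0,1)$ are both free. The restriction $H|\Sigma=H_0|\Sigma=\OO_\Sigma(0,0,1)$ has self-intersection $3$. Since $P-\Sigma$ is effective, $H^4\geq H_0^3\cdot P\geq H_0^3\cdot\Sigma=3$. So $H$ and $H|\Sigma$ are nef and big. The set $Z$ is the intersection of four general members of a free subseries of $|H|$, and in particular it is non-empty.

By Kawamata--Viehweg vanishing on $X'$ and on $\Sigma$, we have $H^i(K_{X'}+\Sigma+jH)=0$ for all $i,j\geq1$. Also $H^4(K_{X'}+\Sigma)=H^0(\OO_{X'}(-\Sigma))^*=0$. The Koszul complex now shows that $Z$ imposes independent conditions on the sections of \eqref{Adjoint}.

It remains to check that $\mu_*\OO_{X'}(-3B')=\frb^3$. This is clear away from $C$. On $\{x_0\neq0\}$ both sides are graded ideals of $\OO_{\PP^1}[x_1,x_2,x_3]$, and both are zero in degrees $<9$. Let $p$ denote projection to $\PP^1$. In degree $9+j$ the left side is $p_*\OO_\Sigma(-9,j,3)$, and the right side is the image in it of $p_*\OO_{\PP^1\times\PP^2\times\PP^3}(-9,j,3)$. The Koszul resolution of $\OO_\Sigma$ shows that these agree, because
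\[ H^i\big(\PP^2\times\PP^3,\OO(j-i,3-i)\big)=0\qquad(1\le i\le3,\ j\geq0). \]
Thus $I_W^3$ is not a Cayley--Bacharach ideal for $s$. Here $G_\infty$ fails only along the curve $C$, where $\frb$ needs four generators. \qed
\end{example}

\begin{example} \textbf{(The exponent $n$ is needed in general).}
Put $m=n-1\geq2$. We first construct an example with $w=1$. Let $\mm\subseteq\CC[x_1,\dots,x_m]$ be the ideal of the origin $o\in\Aff^m\subseteq\PP^m$, and let $g_1,\dots,g_n$ be a general basis of the span of
\[ x_1\cdots x_m,\quad x_1^m,\ \dots,\ x_m^m. \]
Any $m$ of the $g_i$ form a regular sequence, and so generate an ideal containing $\mm^{m(m-1)+1}$. In addition:
\begin{enumerate}
\item[(a)] $g_1^{m-1}$ spans the socle of $\CC[x]/(g_2,\dots,g_n)$;
\item[(b)] $\Theta(g_1,\dots,g_n)=0$ for a form $\Theta(T_1,\dots,T_n)$ of degree $m$ in which $T_1^m$ has coefficient $1$.
\end{enumerate}
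Indeed these conditions are open, and the monomial basis satisfies them.

Put $N=m^3$ and fix $d\geq N+n$. Let $p_i$ be the sum of $g_i$ and a general polynomial in $\mm^N$ of degree $\le d$, viewed as a section of $\OO_{\PP^m}(d)$. By Bertini's theorem, the $p_i$ have no common zero other than $o$, and for each $i$ the $p_j$ with $j\ne i$ cut out away from $o$ a non-empty reduced finite set $Z_i\subseteq\Aff^m$. At $o$ these $p_j$ generate the same ideal as the corresponding $g_j$, by Nakayama's lemma.

Let $t$ be an affine coordinate on $\PP^1$, and fix distinct $a_1,\dots,a_n\in\CC$. On $X=\PP^1\times\PP^m$ take
\[ E=\OO(1,d)^{\oplus n},\qquad s_i=(t-a_i)\,p_i. \]
Then $(*)$ holds, with $W$ supported on $\PP^1\times\{o\}$ and $Z=\bigsqcup_i\{a_i\}\times Z_i$. At each point of $W$ the ideal $\frb$ contains $m$ of the $p_i$, so $\mm^N\cdot\OO_X\subseteq\frb^m$. The sections of $K_X+L$ are the polynomials of degree $\le m-1$ in $t$ and $\le n(d-1)$ in $x$.

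Using partial fractions in $t$, write
\[ \Theta\Big(\frac{T_1}{t-a_1},\dots,\frac{T_n}{t-a_n}\Big)\ =\ \Theta'(t,T)+\Theta''(t,T), \]
where $\Theta'$ is the principal part at $t=a_1$. Both summands are forms of degree $m$ in $T$. The coefficients of $\Theta'$ have poles only at $a_1$ and vanish at $\infty$, while those of $\Theta''$ are regular at $a_1$. Define
\[ h_0\ =\ \Theta'(t,s)\ =\ \Theta(p_1,\dots,p_n)-\Theta''(t,s). \]
The two expressions show that $h_0$ is a polynomial, of degree $\le m-1$ in $t$ and $\le md\le n(d-1)$ in $x$. By the first, $h_0$ lies in $(\frb I_Z)^m$ away from $t=a_1$, including over $t=\infty$. By the second, near $t=a_1$ it is congruent to $\Theta(p)$ modulo $(\frb I_Z)^m$, and $\Theta(p)\in\mm^N$ by (b). So $h_0$ is a section of $\OO_X(K_X+L)\otimes\frb^m$. It vanishes on $\{a_i\}\times Z_i$ for $i\geq2$, and it equals $p_1^m$ on $\{a_1\}\times Z_1$.

Consider the finite complete intersection $\Gamma=\{p_2=\dots=p_n=0\}=\Gamma_o\sqcup Z_1$ in $\PP^m$. The polynomials of degree $\le md-m-1$ restrict to a hyperplane in $H^0(\OO_\Gamma)$. By the Euler--Jacobi formula, this hyperplane is the kernel of the sum of the Grothendieck residues. By (a) and local duality, the residue of $p_1^{m-1}$ at $o$ is non-zero. Hence, given $z\in Z_1$, there is a polynomial $v$ of degree $\le md-m-1$ such that
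\[ v=p_1^{m-1}\ \text{ on }\Gamma_o,\qquad v(z)\neq0,\qquad v=0\ \text{ on }Z_1-\{z\}. \]
After subtracting a combination of $p_2,\dots,p_n$ with coefficients of degree $<N$, which preserves the degree bound, we may assume that $v-p_1^{m-1}\in\mm^N$. Then
\[ h\ =\ h_0+p_1\cdot(v-p_1^{m-1}) \]
is a section of $\OO_X(K_X+L)\otimes I_W^{n-1}$ which is non-zero at $(a_1,z)$ and at no other point of $Z$.

Finally, let $2\le w\le n-1$. Choose a general linear space $\Pi_0\subseteq\PP^m$ of dimension $w-1$, and put $\Pi=\PP^1\times\Pi_0$. Let $M$ be a general $n\times n$ matrix of linear forms on $\PP^m$ vanishing on $\Pi_0$. It is invertible along $W\cup Z$. Away from $W\cup Z$, the sections of the form $Ms$ generate $I_\Pi\otimes\OO(1,d+1)^{\oplus n}$. So by Bertini's theorem and the count in Lemma \ref{General}(ii),
\[ \Zeroes(Ms)\ =\ (W\sqcup\Pi)\sqcup(Z\sqcup Z'), \]
where $Z'$ is a reduced finite set on which $\det M=0$. The section $h\cdot\det M$ vanishes along $I_{W\sqcup\Pi}^{n-1}$ and is non-zero at exactly one point of $Z\sqcup Z'$. \qed
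\end{example}

\section{Partial Splittings and Degeneracy Loci}

Each of the remaining theorems follows from Lemma \ref{Residue} after modifying a bundle along $B$. We keep the notation of \S2.

\begin{proof}[Proof of Theorem \ref{ThmC}]
Let $R$ be the quotient of $E^*|W$ by the given sub-bundle. Then $\pi^*R$ is locally free of rank $n-r$ on the Cartier divisor $B$. Hence
\[ E_1^*\ =\ \ker\big(\pi^*E^*\lra\pi^*R\big) \]
is a vector bundle on $Y$, and $\det E_1=\pi^*L\big((n-r)B\big)$. Near a point of $W$, lift a frame of the sub-bundle to sections of $E^*$. These pull back to sections of $E_1^*$, and by Nakayama's lemma their images under $s$ generate $\frb$. Thus $E_1^*\to\OO_Y(-B)$ is surjective along $B$. In other words, $s$ induces a section of $F=E_1(-B)$ whose zero scheme is $Z$. Since $\det F=\pi^*L(-rB)$, Lemma \ref{Residue} shows that $\Res_Z$ vanishes on
\[ H^0(Y,\omega_Y\otimes\det F)\ =\ H^0\big(X,\OO_X(K_X+L)\otimes\KK_r(\frb)\big). \qedhere \]
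\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmD}]
At $z\in Z$ the maximal minors generate the maximal ideal, so $u(z)$ has corank exactly one. In suitable frames near $z$, the map $u$ is the direct sum of the identity of $\OO_X^{\oplus e}$ and a row of $n$ local coordinates. In particular $Q$ is a line bundle on $Z$.

Let $V'\subseteq\pi^*V$ be the subsheaf that equals the image of $\pi^*u$ on $Y-Z$ and equals $\pi^*V$ on $Y-B$. Near a point of $B$, the invertible ideal $\OO_Y(-B)$ is generated by a single maximal minor of $u$. By Cramer's rule, the corresponding $e+1$ columns form a basis of $V'$. So $V'$ is a vector bundle, and
\[ \det V'=\pi^*(\det V)(-B),\qquad\pi^*V(-B)\subseteq V'. \]

Let $q:P=\PP(V')\to Y$ be the bundle of one-dimensional quotients, an integral projective variety of dimension $n+e$. The composition $q^*\pi^*E^*\to q^*V'\to\OO_P(1)$ is a section of the rank $n+e$ bundle $F=q^*\pi^*E\otimes\OO_P(1)$. Since $\pi^*E^*\to V'$ is surjective off $Z$, the local form of $u$ shows that this section vanishes simply at the points $[Q_z]$, $z\in Z$, and nowhere else. From $\omega_P=q^*(\omega_Y\otimes\det V')\otimes\OO_P(-e-1)$ we obtain
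\[ H^0(P,\omega_P\otimes\det F)\ =\ H^0\big(Y,\ \omega_Y(-B)\otimes\pi^*L\otimes S^{n-1}V'\big). \]

Take $h\in H^0(X,\mathcal F)$ and $g\in H^0(X,S^{n-1}V\otimes A)$. Their product is a section of
\[ \omega_Y(-nB)\otimes\pi^*(L\otimes S^{n-1}V)\ =\ \omega_Y(-B)\otimes\pi^*L\otimes S^{n-1}\big(\pi^*V(-B)\big), \]
so it defines a section of $\omega_P\otimes\det F$. Let $\bar g(z)$ be the image of $g(z)$ in the fibre of $Q^{n-1}\otimes A$. After trivializing the line bundles involved along $Z$, Lemma \ref{Residue} on $P$ gives
\[ \sum_{z\in Z}\lambda_z\,h(z)\,\bar g(z)\ =\ 0, \]
where the $\lambda_z$ are non-zero constants independent of $h$ and $g$. If $h$ vanishes on $Z_2$, only the points of $Z_1$ contribute. The restrictions to $Z_1$ of all such $h$ form a space of dimension $c_2$. We have shown that it is orthogonal, under a perfect pairing, to a subspace of codimension $c_1$ in $H^0(Z_1,Q^{n-1}\otimes A)$. Therefore $c_2\le c_1$.
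\end{proof}

\appendix
\section{Proof of Lemma \ref{Residue}}

Put $C=\Kos(\sigma)\otimes\omega_Y\otimes\det F$. Its term of degree $-n$ is $\omega_Y$, so there is a projection of complexes $\rho:C\to\omega_Y[n]$. This gives a commutative square
\[
\begin{array}{ccc}
\bH^0_Z(Y,C)&\overset{\rho}{\lra}&\bigoplus_{z\in Z}H^n_z(\omega_Y)\\[3pt]
\downarrow&&\downarrow\\[3pt]
\bH^0(Y,C)&\overset{\rho}{\lra}&H^n(Y,\omega_Y).
\end{array}
\]
The class $[h]$ comes from the subcomplex $C^0$, on which $\rho$ is zero. Hence $\rho[h]=0$.

If $[h]$ vanishes on $Y-Z$, then it lifts to some $\xi\in\bH^0_Z(Y,C)$. On a neighborhood of $Z$ the complex $C$ resolves $(\omega_Y\otimes\det F)|Z$. So $\bH^0_Z(Y,C)$ is the space of sections of this sheaf, and restricting to the neighborhood shows that $\xi=h|Z$. Choose a frame of $F$ near $z\in Z$. The standard map from Koszul cohomology to local cohomology identifies $\rho(h(z))$ with the generalized fraction
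\[ \pm\begin{bmatrix}h\\ \sigma_1,\dots,\sigma_n\end{bmatrix}\ \in\ H^n_z(\omega_Y), \]
where the sign depends only on $n$. The Grothendieck residue of this fraction is $h(z)/J_\sigma(z)$. By (R3) and the commutativity of the square, $\Res_Z(h)=0$.

Finally, if $\sigma$ has no zeroes outside $Z$, then $\Kos(\sigma)$ is locally split exact on $Y-Z$. So $C$ is exact there, and the hypothesis on $[h]$ is automatic. \qed

\end{document}
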